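\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{\large SIGNATURES OF ROTANTS AND CIRCULANT MATRICES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2004, D\k{a}bkowski, Ishiwata, Przytycki and Yasuhara proved that rotant links have the same Murasugi signature, and that orientation-preserving rotants have the same Tristram--Levine signatures. We give a short proof of both theorems, and of the equalities of characteristic polynomials behind them. The point is that the interior of a rotor acts on the rest of a Goeritz or Seifert matrix only through a Schur complement. This complement is a circulant matrix, and turning the rotor over does not change it.
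\end{abstract}

\section{Introduction}

A {\it rotor} is a tangle with $n$-fold rotational symmetry, and a {\it rotation} changes a link by turning such a tangle over. The operation comes from the work of Brooks, Smith, Stone and Tutte on electrical networks \cite{BSST}; Anstee, Przytycki and Rolfsen carried it over to links \cite{APR}. Traczyk \cite{T} proved that the Conway polynomial survives a rotation whenever the symmetry respects the orientation of the rotor. Building on his method, D\k{a}bkowski, Ishiwata, Przytycki and Yasuhara \cite{DIPY} obtained two theorems:
\begin{enumerate}
\item[(a)] all rotations leave the Murasugi signature unchanged;
\item[(b)] orientation-preserving rotations leave every Tristram--Levine signature unchanged.
\end{enumerate}
They deduce each from a stronger statement, the equality of two characteristic polynomials. We prove (a) in Section 3 and (b) in Section 4, each with its stronger statement, and we number these four theorems as in \cite{DIPY}.

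The proofs in \cite{DIPY}, the only ones known to us, go twice through the following steps. The diagram outside the rotor is deformed into a special position. The homology of a spanning surface is decomposed into eigenspaces of the symmetry, with conjugate bases for the two links. The two forms are compared block by block. Finally a determinant identity is quoted from \cite[Proposition 2.9]{T}.

We need none of these steps. They are replaced by one block elimination (Lemma \ref{key}), applied to the integer matrices as they stand. Theorem (b) uses only this lemma, Seifert's algorithm and the definition of the signature. Theorem (a) also uses the Gordon--Litherland formula, as it does in \cite{DIPY}.

Several ideas are borrowed. That a symmetric network and its mirror image look the same from their terminals is the rotor principle of \cite{BSST}; its consequence for the determinant of a link is noted in \cite{P}. Lemma \ref{key} is this principle with a spectral parameter, for matrices that need not be symmetric. Sorting cycles into stator, middle and rotor cycles follows \cite{T,DIPY}. Seifert surfaces glued from two halves are used for mutation by Kirk and Livingston \cite[Theorem 2.1]{KL}. Lemma \ref{writhe}, needed only for (a), is essentially Theorem 2.1(iv) of \cite{DIPY}, and we include a version of their proof.

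\section{Definitions and two properties of rotors}

Let $B\subset S^3$ be the unit ball, $D$ its equatorial disk, and $\phi$ the rotation through $2\pi/n$ about the vertical axis, where $n>2$. On $\partial D$ take disjoint arcs $J_j=\phi^j(J_0)$, $j\in\Z_n$, with ends $a_j=\phi^j(a_0)$, $b_j=\phi^j(b_0)$ and midpoints $p_j$. Put $J=\bigcup J_j$.

Let $L_1=S\cup R$ be a link whose diagram crosses $\partial D$ exactly at the points $a_j,b_j$. The {\it rotor} $R\subset B$ is the part drawn in $D$, and we require $\phi(R)=R$. The rest, $S$, is the {\it stator}. For $k\in\Z_n$ let the {\it flip} $d_k$ be the half-turn about a diameter of $D$ which exchanges $a_j$ with $b_{k-j}$, and hence $p_j$ with $p_{k-j}$. Two flips differ by a power of $\phi$, so all flips $d$ give the same link $L_2=S\cup dR$. We call $L_1$ and $L_2$ {\it $n$-rotants}.

They are {\it orientation-preserving} rotants if $L_1$ is oriented and $\phi$ preserves the orientation of $R$. Then inputs and outputs alternate along $\partial D$, and $L_2$ is oriented by keeping the orientation of $S$ and reversing that of $dR$.

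A matrix $\Gamma$ indexed by $\Z_m$ is {\it circulant} if $\Gamma_{i+1,j+1}=\Gamma_{ij}$ for all $i,j$. Adding $i+j$ to both indices shows that such a matrix satisfies
\begin{equation}\label{circ}
\Gamma_{-j,-i}=\Gamma_{ij}.
\end{equation}
Both lemmas of this section come from this identity.

Consider a complex matrix
$Q=\left(\begin{smallmatrix}K&U\\ V&W\end{smallmatrix}\right)$
whose rows and columns are indexed by $\Z_m\sqcup I$, with $I$ finite. We call $Q$ a {\it rotor matrix} if $Q_{\alpha u,\alpha v}=Q_{uv}$ for some permutation $\alpha$ of the indices which acts on $\Z_m$ by $j\mapsto j+1$. Its {\it flip} $Q'$ is defined by
\[
Q'_{uv}=Q_{\bar v\bar u},\qquad\text{where $\bar u=-u$ for $u\in\Z_m$ and $\bar u=u$ for $u\in I$.}
\]
A stator will be described by an arbitrary $l\times l$ matrix $P$, and the way it is attached by an arbitrary $m\times l$ matrix $\Pi$. Put
\[
X(P,Q)=\begin{pmatrix}P+\Pi^tK\Pi&\Pi^tU\\ V\Pi&W\end{pmatrix}.
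\]

\begin{lemma}\label{key}
If $Q$ is a rotor matrix, then $X(P,Q)$ and $X(P,Q')$ have the same characteristic polynomial.
\end{lemma}

\begin{proof}
Write $E$ for identity matrices. If $\lambda$ is not an eigenvalue of $W$, block elimination gives
\[
\det\bigl(X(P,Q)-\lambda E\bigr)=\det(W-\lambda E)\,\det(P-\lambda E+\Pi^t\Gamma\Pi),
\]
where $\Gamma=K-U(W-\lambda E)^{-1}V$. The four blocks of $Q$ are $\alpha$-invariant, so $\Gamma$ is circulant. Passing from $Q$ to $Q'$ replaces $W$ by $W^t$ and $\Gamma_{ij}$ by $\Gamma_{-j,-i}$. By \eqref{circ}, neither factor on the right changes. Thus the two polynomials agree at all but finitely many $\lambda$, and so are equal.
\end{proof}

The {\it self-writhe} $\sw$ of a diagram is the sum of the signs of those crossings whose two strands lie on the same component. It does not depend on the orientation.

\begin{lemma}\label{writhe}
The diagrams of $L_1$ and $L_2$ have the same self-writhe.
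\end{lemma}

\begin{proof}
No arc of $R$ joins $a_0$ to another point $a_k$. Otherwise $\phi^k$ would turn this arc end for end and fix a point of it. That point would lie on the axis, so $\phi$ would preserve the arc, which would then have $n>2$ ends.\footnote{Only here is $n>2$ used. For $n=2$ the arcs may be $a_0a_1$ and $b_0b_1$. Then $d_0$ interchanges these two directed connections and preserves the signs of their crossings, so the lemma still holds.}

Hence the arcs of $R$ are $\beta_j=\phi^j\beta_0$, running from $a_j$ to $b_{j+k}$ for some fixed $k$. The arc $\beta'_j=-d_k\beta_{-j}$ of the flipped rotor also runs from $a_j$ to $b_{j+k}$. Let $\Gamma_{ij}$ be the sum of the signs of the crossings of $\beta_i$ with $\beta_j$. This matrix is symmetric and circulant. Signs are unchanged by a flip and by reversing both strands, so the same sum for $\beta'_i$ and $\beta'_j$ is $\Gamma_{-j,-i}=\Gamma_{ij}$.

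The stator joins the $\beta'_j$ into components exactly as it joins the $\beta_j$. Orienting $L_1$ and $L_2$ to agree on $S$, we see that the stator crossings and the crossings among these arcs contribute equally to the two self-writhes. What remains are the self-crossings of closed components of $R$, and the flip preserves their signs.
\end{proof}

The Seifert form of a Seifert surface $F$ is $\psi(x,y)=\lk(x^+,y^-)$, where $x^\pm$ is the cycle $x$ pushed to the positive or negative side of $F$.

\begin{definition}[\cite{L,Tr}]
Let $A$ be a Seifert matrix of an oriented link $L$. For $|\omega|=1$, $\omega\ne1$, the {\it Tristram--Levine signature} is
$\sigma_\omega(L)=\sign\bigl((1-\omega)A+(1-\bar\omega)A^t\bigr)$.
\end{definition}

\begin{definition}[\cite{M}]
The {\it Murasugi signature} of a link $L$ with components $K_i$ is
$\hat\sigma(L)=\sigma_{-1}(L)+\sum_{i<j}\lk(K_i,K_j)$, computed with any orientation.
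\end{definition}

\begin{remark}\label{gen}
To compute $\sigma_\omega$ one may take for $A$ the matrix of $\psi$ on any finite family generating $H_1(F)$. Indeed, pulling a Hermitian form back along a surjection only adds a zero summand.
\end{remark}

\section{Unoriented rotants and the Murasugi signature}

\begin{theorem}\label{mur}
For every $n$, unoriented $n$-rotants satisfy $\hat\sigma(L_1)=\hat\sigma(L_2)$.
\end{theorem}

We reduce this to a statement about Goeritz matrices, Theorem \ref{goe} below. Colour the regions of a diagram like a checkerboard, with the unbounded region white. Put $\eta(c)=1$ if the overstrand at the crossing $c$, turned counterclockwise, sweeps the black corners, and $\eta(c)=-1$ otherwise. Let $u(c),v(c)$ be the regions at the two white corners. The {\it Goeritz matrix}, indexed by the bounded white regions, is
\begin{equation}\label{G}
G=\sum_c\eta(c)\,(e_{u(c)}-e_{v(c)})(e_{u(c)}-e_{v(c)})^t .
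\end{equation}
Here $e_u$ is the coordinate vector of $u$, or zero if $u$ is unbounded. This is the matrix of the Goeritz form in the standard basis of \cite{DIPY}.

Gordon and Litherland \cite{GL} proved that $\sigma_{-1}(L)=\sign G-\mu$, where $\mu$ is the sum of $\eta(c)$ over the crossings whose sign $\varepsilon(c)$ equals $\eta(c)$.\footnote{These are their crossings of type II. Both sides are additive over the connected pieces of the diagram, which therefore need not be connected.} Thus $\mu=\frac12\sum_c(\eta(c)+\varepsilon(c))$. Since $\sum_c\varepsilon(c)=\sw+2\sum_{i<j}\lk(K_i,K_j)$, we get
\[
\hat\sigma(L)=\sign G-\tfrac12\sum_c\eta(c)-\tfrac12\sw .
\]

A flip preserves the colouring of $\partial D$, so it carries the colouring of $R$ in $L_1$ to that of $dR$ in $L_2$. It also preserves $\eta$, because it both reflects the plane and exchanges over- and understrands. By Lemma \ref{writhe}, Theorem \ref{mur} is therefore a consequence of the next result.

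\begin{theorem}\label{goe}
The Goeritz matrices $G_1,G_2$ of the diagrams of $L_1,L_2$ have the same characteristic polynomial.
\end{theorem}

\begin{proof}
Number the white arcs of $\partial D$ by $\Z_n$, so that $\phi$ adds $1$. Let $d$ be the flip which sends arc $j$ to arc $-j$. The diagram of $R$ cuts $D$ into pieces, which we call cells. The white cells that meet $\partial D$ form one $\phi$-orbit $w_j$, $j\in\Z_m$, where $m$ divides $n$ and $w_j$ contains the arcs numbered $j$ modulo $m$. Let $I$ be the set of the other white cells, and call the bounded white regions not in $I$ {\it outer}.

The cell $dw_{-j}$ of $dR$ contains the same arcs as $w_j$. So the white regions of the two diagrams correspond: $u\in I$ to $du$, and every other region to the one with the same part outside $D$.

Let $P$ be the part of \eqref{G} that comes from the stator crossings, indexed by the outer regions. Let $Q$ be the sum \eqref{G} over the crossings of $R$, formed with white cells in place of regions. It is symmetric, and the action of $\phi$ makes it a rotor matrix. The same sum for $dR$, with the cells labelled as above, is $Q'$. For an outer region $u$ put $\Pi_{ju}=1$ if $w_j\subset u$, and $\Pi_{ju}=0$ otherwise. Then $G_1=X(P,Q)$ and $G_2=X(P,Q')$, and Lemma \ref{key} applies.
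\end{proof}

\section{Oriented rotants and the Tristram--Levine signature}

\begin{theorem}\label{TL}
For every $n$ and every $\omega\neq 1$ on the unit circle, orientation-preserving $n$-rotants satisfy $\sigma_\omega(L_1)=\sigma_\omega(L_2)$.
\end{theorem}

Again we compare characteristic polynomials, in Theorem \ref{sei}. We first choose surfaces and cycles.

Take a Seifert surface $F_1=F_S\cup F_R$ of $L_1$ which meets $\partial B$ exactly in $J$, is horizontal near $J$, and whose part $F_R=F_1\cap B$ is $\phi$-invariant. To obtain one, apply Seifert's algorithm to the invariant oriented diagram $R\cup J$ in $D$. Place the disk of each Seifert circle at a small height proportional to the number of circles surrounding it. This rule commutes with $\phi$, and a circle that contains an arc of $J$ is surrounded by no other. This gives $F_R$. The same algorithm in the complementary ball gives $F_S$.

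We can also make $F_R$ and $F_S$ connected. Join the positive sides of two components of $F_R$ by an arc in $B-F_R$. In general position its $n$ images under the powers of $\phi$ are disjoint. Add tubes along all of them, and repeat as necessary. For $F_S$ add tubes one at a time.

By symmetry, the positive normals along all the $J_j$ point into the same open hemisphere of $\partial B-\partial D$. Call it $\Sigma^+$, and call the other one $\Sigma^-$. From now on $d=d_1$. Since $d$ exchanges the hemispheres, the surface $dF_R$ with its orientation reversed fits $F_S$, and $F_2=F_S\cup dF_R$ is a Seifert surface of $L_2$.

An {\it adapted family} on $F_1$ is a finite family consisting of
\begin{enumerate}
\item[(i)] cycles $s_1,\dots,s_q$ in $F_S$;
\item[(ii)] cycles $\delta_j+\gamma_j$ for $j\in\Z_n$, where $\delta_j$ is a chain in $F_S$, $\gamma_j=\phi^j\gamma_0$ is a chain in $F_R$, and $\partial\gamma_0$ is a multiple of $p_1-p_0$;
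\item[(iii)] cycles $r_u$ for $u\in I$, which lie in $F_R$ and are permuted by $\phi$.
\end{enumerate}
Put $\gamma'_j=-d\gamma_{-j}$ and $r'_u=-dr_u$. From $dp_j=p_{1-j}$ we get $\partial\gamma'_j=\partial\gamma_j$. So the $s_i$, $\delta_j+\gamma'_j$ and $r'_u$ form a family of cycles on $F_2$. Let $A_1$ and $A_2$ be the matrices of the Seifert forms of $F_1$ and $F_2$ on these two families.

\begin{theorem}\label{sei}
For every adapted family and all complex $\xi,\zeta$, the matrices $\xi A_1+\zeta A_1^t$ and $\xi A_2+\zeta A_2^t$ have the same characteristic polynomial.
\end{theorem}

The standard generators used in \cite[Section 4]{DIPY} are of the kinds (i)--(iii), and Theorem 4.2 there is the case $\zeta=\bar\xi$ for that family.

To deduce Theorem \ref{TL}, take $F_R$ and $F_S$ connected. Let the $s_i$ generate $H_1(F_S)$, and let the $r_u$ be generators of $H_1(F_R)$ together with all their rotated images. Let $\gamma_0$ be a path from $p_0$ to $p_1$, and $\delta_j$ a path from $p_{j+1}$ to $p_j$. By the Mayer--Vietoris sequence the two families generate $H_1(F_1)$ and $H_1(F_2)$. Now put $\xi=1-\omega$, $\zeta=1-\bar\omega$ and use Remark \ref{gen}.

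\begin{proof}[Proof of Theorem \ref{sei}]
We split the Seifert form into a stator term and a rotor term. Let $x$ be a $1$-chain in $F_R$ with boundary in $J$. Push it to the positive side, so that its boundary moves into $\Sigma^+$, and close it up by a chain in $\Sigma^+$. Call the resulting cycle $x^+$. Define $x^-$ in the same way, using the negative side and $\Sigma^-$. The hemispheres are disjoint and contractible, so
\[
\psi_R(x,y)=\lk(x^+,y^-)
\]
is defined, bilinear and independent of the closing chains. Define $\psi_S$ on $F_S$ and $\psi_{dR}$ on $dF_R$ likewise. These forms have three properties.
\begin{enumerate}
\item[(A)] For cycles $x=x_S+x_R$ and $y=y_S+y_R$ on $F_1$,
\[
\psi(x,y)=\psi_S(x_S,y_S)+\psi_R(x_R,y_R),
\]
and similarly on $F_2$. Indeed, with opposite closing chains for the two halves we have $x^+=x_S^++x_R^+$ and $y^-=y_S^-+y_R^-$. In each mixed term one cycle lies in $B$ and the other misses the interior of $B$. The cone from the centre of $B$ over the first misses the second, so the term vanishes.
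\item[(B)] $\psi_R(\phi x,\phi y)=\psi_R(x,y)$, because $\phi$ preserves each side of $F_R$ and each hemisphere.
\item[(C)] $\psi_{dR}(dx,dy)=\psi_R(y,x)$, because $(dx)^\pm=d(x^\mp)$ and $d$ preserves linking numbers.
\end{enumerate}
Let $P$ be the matrix of $\psi_S$ on the $s_i$ and $\delta_j$, and let $Q$ be the matrix of $\psi_R$ on the $\gamma_j$ and $r_u$. By (B), $Q$ is a rotor matrix. By (C), the matrix of $\psi_{dR}$ on the $\gamma'_j$ and $r'_u$ is $Q'$. By (A),
\[
A_1=X(P,Q),\qquad A_2=X(P,Q'),
\]
where $\Pi$ is the $n\times(q+n)$ matrix $(0\ \ E)$. The operations $X$ and $Q\mapsto Q'$ are linear and commute with transposition. So the theorem is Lemma \ref{key} for $\xi P+\zeta P^t$ and the rotor matrix $\xi Q+\zeta Q^t$.
\end{proof}

\begin{remark}
One can pass from the generating families chosen above to bases. Let $s$ and $r$ be combinations of the $s_i$ and of the $r_u$. The cycle $s+\sum c_j(\delta_j+\gamma_j)+r$ bounds in $F_1$ exactly when the $c_j$ have a common value $c$, the cycle $s+c\sum\delta_j$ bounds in $F_S$, and $r+c\sum\gamma_j$ bounds in $F_R$. Applying $-d$ to the last condition shows that the two families satisfy the same relations. Hence $A_k=C^t\mathcal A_kC$ for Seifert matrices $\mathcal A_k$ of $L_k$ $(k=1,2)$ and a single matrix $C$ of full row rank.

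Put $Y_k=\xi\mathcal A_k+\zeta\mathcal A_k^t$ and $T=(CC^t)^{1/2}$. The matrices $C^tY_kC$, $Y_kCC^t$ and $TY_kT$ have the same nonzero eigenvalues, with multiplicities. So the characteristic polynomials also agree in the real bases given by $T$. In particular $\det Y_1=\det Y_2$. For $\xi=t^{1/2}$ and $\zeta=-t^{-1/2}$ this recovers Traczyk's theorem on the Conway polynomial.
\end{remark}

\begin{thebibliography}{BSST}

\bibitem[APR]{APR} R. P. Anstee, J. H. Przytycki and D. Rolfsen, Knot polynomials and generalized mutation, {\it Topology Appl.} 32 (1989), 237--249.

\bibitem[BSST]{BSST} R. L. Brooks, C. A. B. Smith, A. H. Stone and W. T. Tutte, The dissection of rectangles into squares, {\it Duke Math. J.} 7 (1940), 312--340.

\bibitem[DIPY]{DIPY} M. K. D\k{a}bkowski, M. Ishiwata, J. H. Przytycki and A. Yasuhara, Signature of rotors, {\it Fund. Math.} 184 (2004), 79--97. Theorem numbers refer to arXiv:math/0407183.

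\bibitem[GL]{GL} C. McA. Gordon and R. A. Litherland, On the signature of a link, {\it Invent. Math.} 47 (1978), 53--69.

\bibitem[KL]{KL} P. Kirk and C. Livingston, Concordance and mutation, {\it Geom. Topol.} 5 (2001), 831--883.

\bibitem[L]{L} J. Levine, Knot cobordism groups in codimension two, {\it Comment. Math. Helv.} 44 (1969), 229--244.

\bibitem[M]{M} K. Murasugi, On the signature of links, {\it Topology} 9 (1970), 283--298.

\bibitem[P]{P} J. H. Przytycki, Search for different links with the same Jones' type polynomials: ideas from graph theory and statistical mechanics, arXiv:math/0405447.

\bibitem[T]{T} P. Traczyk, Conway polynomial and oriented rotant links, {\it Geom. Dedicata} 110 (2005), 49--61.

\bibitem[Tr]{Tr} A. G. Tristram, Some cobordism invariants for links, {\it Proc. Cambridge Philos. Soc.} 66 (1969), 251--264.

\end{thebibliography}
\end{document}
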